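\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ui}{{\underline i}}

\begin{document}
\title[Exact slopes of infinite symmetric power $L$-functions]{Exact slopes of the infinite symmetric power $L$-functions of the hyper-Kloosterman family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For odd $p$ and $\kappa\in\Z_p$, Wei and Yang showed that the Newton polygon of the infinite $\kappa$-symmetric power $L$-function of the hyper-Kloosterman family lies above $1-\frac1{p-1}$ times a Hodge polygon. They conjectured that this factor is unnecessary. We let $\kappa$ vary over the whole disc on which the $L$-function is defined. For every prime and every dimension, we determine all the zeros up to $1$-units when $|\kappa|>1$. We deduce the conjecture for all $|\kappa|\le1$, and show that the Hodge polygon is exactly the generic Newton polygon. For $\kappa\in\Z_p$ and $p$ prime to the rank, we raise the bound further by an explicit constant factor.
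\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$, a power $q=p^a$, a primitive $p$-th root of unity $\zeta_p$ and an integer $n\ge1$. Throughout, $N=n+1$. The hyper-Kloosterman family is given by
$$f(t,x)=x_1+\cdots+x_n+\frac{t}{x_1\cdots x_n}.$$
For a closed point $\bar t$ of $\mathbb G_m/\F_q$ with residue field $\F_{q_{\bar t}}$, there are $\pi_0(\bar t),\ldots,\pi_n(\bar t)\in\Z_p[\zeta_p]$ such that
$$\sum_{x\in(\F_{q_{\bar t}^m}^*)^n}\zeta_p^{\Tr f(\bar t,x)}=(-1)^n\big(\pi_0(\bar t)^m+\cdots+\pi_n(\bar t)^m\big)\qquad(m\ge1),$$
where $\Tr$ is the trace to $\F_p$. They can be numbered so that $\pi_j(\bar t)/q_{\bar t}^{\,j}$ is a $1$-unit. This is due to Sperber \cite{Sp} for large $p$ and to Adolphson and Sperber \cite[Theorem 1.7]{AS} in general. The $k$-th symmetric power $L$-function is
$$L(\Sym^k\Kl_n,T)=\prod_{\bar t}\prod_{i_0+\cdots+i_n=k}\frac1{1-\pi_0(\bar t)^{i_0}\cdots\pi_n(\bar t)^{i_n}T^{\deg\bar t}}.$$

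Its study goes back to Robba \cite{Ro}. Fu and Wan \cite{FW} computed its degree and asked for a lower bound on its Newton polygon that does not depend on $k$. For $n=1$ such bounds were found by Haessig \cite{H17} and by Fres\'an, Sabbah and Yu \cite{FSY}, and Haessig \cite{H21} found the exact polygon for $p=2$ and odd $k$. For general $n$, Haessig and Sperber \cite{HS24} proved a Hodge bound when $p\nmid N$ and no sum of $k$ $N$-th roots of unity vanishes in $\bar\F_p$. Wei \cite{Wei} treats a weighted family under a similar hypothesis. The related Hodge numbers were computed by Qin \cite{Qin}.

Letting $k$ tend to infinity and, $p$-adically, to $\kappa$, one arrives at
$$L(\kappa,T):=L(\Sym^{\kappa,\infty}\Kl_n,T)=\prod_{\bar t}\prod_{i_1,\ldots,i_n\ge0}\Big(1-\pi_0(\bar t)^{\kappa}\prod_{j=1}^n\Big(\frac{\pi_j(\bar t)}{\pi_0(\bar t)}\Big)^{i_j}T^{\deg\bar t}\Big)^{-1}.$$
Limits of this kind underlie Wan's proof \cite{Wan} of Dwork's conjecture on unit root $L$-functions \cite{Dw}.

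The weight $\kappa$ need not lie in $\Z_p$. Let $\Omega$ be any complete algebraically closed extension of $\mathbb Q_p$, with valuation ring $\OO$, maximal ideal $\mathfrak m$ and $\ord p=1$. One has $\ord(\pi_0(\bar t)-1)\ge\frac N{p-1}$, with equality for some $\bar t$ (Lemma \ref{trace}). So the binomial series $\pi_0(\bar t)^\kappa$ all converge precisely when $\kappa$ lies in
$$\mathcal W=\Big\{\kappa\in\Omega:\ \ord\kappa>-\frac n{p-1}\Big\}.$$
Write $\NP_\kappa$ for the $q$-adic Newton polygon of $L(\kappa,T)$, viewed as a function on $[0,\infty)$. Set
$$\sum_{j\ge0}h_jX^j=\frac1{(1-X^2)(1-X^3)\cdots(1-X^{N})},$$
and let the Hodge polygon $\HP$ have slope $j$ with multiplicity $h_j$. Wei and Yang \cite[Theorem 1.1]{WY} proved $\NP_\kappa\ge(1-\frac1{p-1})\HP$ for odd $p$ and $\kappa\in\Z_p$. They conjectured that $\NP_\kappa\ge\HP$ \cite[Remark 5.1]{WY}.

Our main result is an exact formula outside the unit disc. It has no hypothesis on $p$ or $n$.

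\begin{thm}\label{A}
Let $\kappa\in\mathcal W$ with $\ord\kappa<0$. Then
$$L(\kappa,T)=\prod_{r,i_2,\ldots,i_n\ge0}\Big(1-\varepsilon_{r,\ui}\,\big((-1)^n\kappa^{p-1}\big)^{ar}q^{Nr+2i_2+\cdots+ni_n}\,T\Big)$$
with all $\varepsilon_{r,\ui}\in1+\mathfrak m$. In particular, the slopes of $\NP_\kappa$, with multiplicity, are the numbers
$$\big(N+(p-1)\ord\kappa\big)r+2i_2+\cdots+ni_n.$$
\end{thm}

From this we obtain the conjecture on the whole unit disc, together with its sharpness. For an integer $d\ge0$, consider the tuples $(r,i_2,\ldots,i_n)$ with $Nr+2i_2+\cdots+ni_n\le d$. Let $m_d$ be their number and $\rho_d$ the sum of their entries $r$. The vertices of $\HP$ lie over $0$ and the $m_d$.

\begin{thm}\label{B}
For every prime $p$ and every $\kappa\in\OO$, the function $L(\kappa,T)$ is entire and $\NP_\kappa\ge\HP$. For each $d$ there is a polynomial $\mathrm{Ha}_d\in\F_p[X]$ of degree exactly $(p-1)\rho_d$ such that
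$$\NP_\kappa(m_d)=\HP(m_d)\iff\mathrm{Ha}_d(\kappa\bmod\mathfrak m)\ne0.$$
\end{thm}

Thus any given finite part of $\HP$ is attained outside finitely many residue classes, and $\NP_\kappa=\HP$ if the residue of $\kappa$ is transcendental over $\F_p$. By Theorem \ref{A}, the Hodge bound fails at every point of $\mathcal W\setminus\OO$.

The weights in $\Z_p$ are not generic, and for them more is true.

\begin{thm}\label{C}
Suppose that $p\nmid N$, and let $\mathfrak f$ be the order of $p$ modulo $N$. As $m\to\infty$,
$$(1-p^{-\mathfrak f})^{-1/n}-o(1)\le\inf_{\kappa\in\Z_p}\frac{\NP_\kappa(m)}{\HP(m)}\le\int_{\Z_p}\frac{\NP_\kappa(m)}{\HP(m)}\,d\kappa\le1+\frac1{n(n+1)}+o(1).$$
The last inequality also holds when $p\mid N$.
\end{thm}

The constant on the left is optimal for $n=1$. For $n\ge2$ we expect this too, but do not prove it. As an application, we show that the lower bounds hold for $L(\Sym^k\Kl_n,T)$ in all slopes, whereas \cite{WY} treats the slopes $\le k$.

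We use the infinite symmetric power of Frobenius and its connection as in \cite{Wan,H17,WY}, but we do not compute its cohomology. The main step is to replace the multiplier that carries $\kappa$ by an integral one with the same products along Frobenius orbits. Theorem \ref{B} then comes from the maximum principle. Our products of Artin--Hasse series are borrowed from $T$-adic exponential sums \cite{LW,KZ}, and evaluating minors at one classical character is an idea of Davis, Wan and Xiao \cite{DWX}. Theorem \ref{A} is an analogue of the results of \cite{BK,LWX} on the boundary of the eigencurve.

Section 2 normalizes Frobenius on the relative cohomology, and Section 3 forms its infinite symmetric power. The three theorems are proved in Section 4. Finite symmetric powers are treated in Section 5.

\section{$p$-adic relative cohomology}
Comparing logarithms shows that $L(\kappa,T^a)$ over $\F_q$ is the product of the functions $L(\kappa,\xi T)$ over $\F_p$, where $\xi^a=1$. The same holds for finite symmetric powers. Passing from $\F_p$ to $\F_q$ therefore raises the reciprocal zeros to the $a$-th power, and \emph{we assume $q=p$ from now on}.

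Let $E(X)=\exp\sum_{j\ge0}X^{p^j}/p^j=\sum E_jX^j$ be the Artin--Hasse series. Let $\gamma$ be the zero of $\sum X^{p^j}/p^j$ with $\ord\gamma=\frac1{p-1}$ and $E(\gamma)=\zeta_p$. Then $\varpi:=\gamma^{p-1}$ lies in $\Z_p$, and $\varpi/p\equiv-1\bmod p$. With $\gamma_i=-\sum_{j>i}\gamma^{p^j}/p^j$, put
$$\ell(X)=\sum_{i\ge0}p^{i+1}\gamma_i\gamma^{-p^{i+1}}X^{p^i}\in\Z_p[[X]],\qquad\text{so that}\quad\ell(X)\equiv-\sum_{i\ge0}X^{p^i}\bmod p.$$
We write
$$\tau=\gamma^Nt,\qquad\theta=\tau\frac d{d\tau},\qquad\Pi=\diag(1,\varpi,\ldots,\varpi^n).$$
Matrices are indexed by $0,\ldots,n$. A term $c\tau^r$ in row $j$ and column $i$ is given the degree $Nr+j-i$. The integrality in the next statement goes back to \cite{HS17,AS}. We derive the form that we need.

\begin{thm}\label{rel}
There are $U\in GL_N(\Z_p[[\tau]])$ and $G'\in M_N(\Z_p[[\tau]])$ with the following properties, where $A=\Pi U$ and $G(\tau)=p^{-1}\Pi G'(\varpi^N\tau)\Pi^{-1}$.
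\begin{enumerate}
\item If $t^{p^m-1}=1$, the eigenvalues of $A(\gamma^Nt^{p^{m-1}})\cdots A(\gamma^Nt^p)A(\gamma^Nt)$ are the numbers $\pi_j(\bar t)^{m/\deg\bar t}$.
\item $A(0)=\diag(1,p,\ldots,p^n)$ and $U_{00}\equiv1+\tau\bmod(p,\tau^2)$.
\item $\theta U+G'(\tau^p)U=UG$.
\item Modulo $p$, $G'$ is a matrix of multiplication by $\ell(z)$ on $\F_p[[z]]$, where $z^N=\tau$.
\item $G'=\sum_{d\ge1}G_d$ and $G=\sum_{d\ge1}p^{-1}\varpi^dG_d$, with $G_d$ homogeneous of degree $d$. The $N$ coefficients of $G_1$ are units, and $G'(0)=G_1(0)$.
\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1.} Put $x_0=t/(x_1\cdots x_n)$, $X_j=\gamma^px_j$, $\vartheta_j=X_j\partial/\partial X_j$ and $R=\Z_p[[X_0,\ldots,X_n]]$. Let $\tau'=X_0\cdots X_n=\varpi^N\tau$. Dwork's operators $D_j$ and $\partial$ are the conjugates of $x_j\partial/\partial x_j$ and $t\,\partial/\partial t$ by $\exp\sum\gamma_if(t^{p^i},x^{p^i})$. On $R$ they satisfy
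$$pD_j=p(\vartheta_j-\vartheta_0)+\ell(X_j)-\ell(X_0),\qquad p\partial=p\vartheta_0+\ell(X_0).$$
Modulo $(p,\tau')$, the $pD_j$ are unit multiples of the $X_j-X_0$. These form a regular sequence with quotient $\F_p[z]/(z^N)$. By successive approximation, $R/\sum pD_jR$ is free over $\Z_p[[\tau']]$ on the elements $X_1\cdots X_j=\varpi^je_j$, where $e_j=\gamma^jx_1\cdots x_j$ and $0\le j\le n$. Let $G'(\tau')$ be the matrix of $p\partial$ in this basis. Then (4) holds, and $G$ is the matrix of $\partial$ in the basis $e_j$.

The Frobenius map is $\alpha=\psi_x\circ\prod_{j=0}^nE(\gamma x_j)$, where $\psi_x(x^{v})=x^{v/p}$ if $p\mid v$ and $\psi_x(x^v)=0$ otherwise. The map $\psi_x$ kills $\prod_j(\gamma x_j)^{k_j}$ unless $k_j=c+pk_j'$ for all $j$, with a single $c\in[0,p-1]$. In that case the image is $\tau^c\prod X_j^{k_j'}$, where the $X_j$ are now formed with the parameter $t^p$, so that their product is $\tau^p$. Hence, in cohomology,
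$$\alpha(e_i)=\sum_jU_{ji}(\tau)\varpi^je_j,\qquad U_{ji}\in\Z_p[[\tau]].$$
Property (1) is Dwork's trace formula on the fibres, where the $e_j$ are again a basis; see \cite[Section 1]{AS} or \cite[Section 3]{HS24}. Property (3) says that $\alpha$ intertwines the connections. The constant term map on $R$ kills each $pD_jR$, so it computes the $e_0$-coordinate at $\tau'=0$. This gives $U_{0i}(0)=0$ for $i\ge1$ and $U_{00}\equiv1+\tau\bmod\tau^2$.

\textbf{Step 2.} By (1), the eigenvalues of $\Pi U(\gamma^N)$ have valuations $0,\ldots,n$. So the leading principal minors of $U(\gamma^N)$, and hence of $U(0)$, are units. Therefore $U$ is invertible, and $A(0)$ has eigenvalues $\lambda_i\in\Z_p$ with $\ord\lambda_i=i$ and $\lambda_0=1$.

Let $v$ be a primitive eigenvector for $\lambda_i$. From $\lambda_iv_j=\varpi^j(U(0)v)_j$ we get $\ord v_j\ge j-i$, and $(U(0)v)_j\equiv0\bmod p$ for $j<i$. If $p\mid v_i$, the invertibility of the leading $i\times i$ block would give $p\mid v$. So $v_i$ is a unit.

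Let $Q$ have these eigenvectors as columns, and put $Q'=\Pi^{-1}Q\Pi$. Both matrices lie in $GL_N(\Z_p)$. Modulo $p$, $Q$ is upper triangular and $Q'$ is lower triangular, with the same diagonal. Replace $U$ by $Q'^{-1}UQ$ and $G'$ by $Q'^{-1}G'Q'$. This preserves (1), (3), (4) and $U_{00}\bmod p$. Now $U(0)=\diag(u_0,\ldots,u_n)$ with $u_0=1$.

\textbf{Step 3.} At $\tau=0$, (3) reads $G'_{ji}(0)(u_i-p^{-1}\varpi^{j-i}u_j)=0$. So $G'_{ji}(0)=0$ unless $j=i+1$, and all terms of $G'$ have positive degree. The coefficient of $\tau$ in $\det G'$ is, up to sign, the product of the $N$ coefficients of $G_1$. It is a unit by (4). This proves (5). It also gives $u_{i+1}=u_ip/\varpi$, which completes (2).
\end{proof}

\section{Infinite symmetric powers}
Let $y=(y_1,\ldots,y_n)$ and $y_0=1$. For $\ui\in\Z_{\ge0}^n$ put $|\ui|=\sum i_j$ and $w(\ui)=\sum ji_j$, and give $\tau^ry^\ui$ the degree $Nr+w(\ui)$. Define
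$$J=\sum_{j=0}^nU_{j0}y_j,\qquad g_i=J^{-1}\sum_{j=0}^nU_{ji}y_j,\qquad g=(g_1,\ldots,g_n).$$
By Theorem \ref{rel}(2),
\begin{equation}\label{Jg}
J\in1+\tau\Z_p[[\tau,y]],\qquad g_i\in(p/\varpi)^iy_i+\tau\Z_p[[\tau,y]].
\end{equation}
Let $\psi$ send $\tau^ry^\ui$ to $\tau^{r/p}y^\ui$ if $p\mid r$, and to $0$ otherwise. We also write $\Pi$ for the operator that multiplies terms of degree $j$ by $\varpi^j$, and we put $\Pi y=(\varpi y_1,\ldots,\varpi^ny_n)$. For a series $F$, set
$$\beta_F(\xi)=\Pi\psi\big(F\cdot\xi(\tau,g)\big).$$

For $\lambda,\nu\in\Omega$ with $-\frac N{p-1}<\ord\lambda\le\ord\nu\le0$, put
$$u=\lambda\tau,\qquad v=\nu y,\qquad\omega=\lambda^{p-1}\varpi^N\in\mathfrak m,$$
and let $\mathcal S(\lambda,\nu)$ be the Tate algebra $\Omega\langle u,v\rangle$. Then
\begin{equation}\label{nug}
\nu g_i\in(p/\varpi)^iv_i+(\nu/\lambda)\,u\,\OO[[u,v]],\qquad\Pi\psi(u^{pr}v^\ui)=\omega^r\varpi^{w(\ui)}u^rv^\ui.
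\end{equation}
Suppose that $F\in\OO[[u,v]]$. In the basis $u^rv^\ui$, row $(r,\ui)$ of the matrix of $\beta_F$ is then divisible by $\omega^r\varpi^{w(\ui)}$. So $\beta_F$ is completely continuous on $\mathcal S(\lambda,\nu)$.

\subsection{The trace formula}
Let $t^{p^m-1}=1$, and put $\tau_l=\gamma^Nt^{p^l}$ for $l\in\Z/m$. The maps $\phi_l(y)=g(\tau_l,\Pi y)$ are contractions of $\gamma^N\OO^n$. Hence there are unique points $P_l=(\tau_l,Y_l)$ with $Y_l\in\Pi\gamma^N\OO^n$ and
\begin{equation}\label{cyc}
Y_l=\Pi g(P_{l+1}).
\end{equation}
We call $(P_l)$ a \emph{cycle}. When a cycle is given, $\pi_j$ stands for $\pi_j(\bar t)^{m/\deg\bar t}$.

\begin{lem}\label{trace}
For every cycle, $\pi_0=\prod_lJ(P_l)\equiv1+\sum_l\tau_l\bmod\gamma^{N+1}$. Suppose that $\kappa\in\mathcal W$, $F\in\OO[[u,v]]$, and $\prod_lF(P_l)=\pi_0^\kappa$ for all cycles. Then $C(T)=\det(1-T\beta_F\mid\mathcal S(\lambda,\nu))$ depends only on $\kappa$, and
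$$L(\kappa,T)=C(T)/C(pT).$$
\end{lem}

\begin{proof}
We have $(1,y)A(\tau_l)=J(\tau_l,\Pi y)\,(1,\phi_l(y))$. So $\phi=\phi_0\circ\cdots\circ\phi_{m-1}$ is the projective transformation of row vectors given by $A(\tau_{m-1})\cdots A(\tau_0)$. Its fixed point $g(P_0)$ gives an eigenvector with eigenvalue $\prod J(P_l)$. This is a unit, so it equals $\pi_0$. The differential of $\phi$ at the fixed point then has the eigenvalues $\pi_j/\pi_0$, $j\ge1$. The congruence follows from Theorem \ref{rel}(2).

Let $\mathcal A(t)$ be the operator $\xi(y)\mapsto F(\tau,\Pi y)\,\xi(g(\tau,\Pi y))$, and let $\psi_t(\sum c_rt^r)=\sum c_{pr}t^r$. Then $\beta_F=\psi_t\mathcal A(t)$ and $\beta_F^m=\psi_t^m\mathcal A(t^{p^{m-1}})\cdots\mathcal A(t)$. Summing the diagonal entries gives Dwork's formula
\begin{equation}\label{dw}
(p^m-1)\Tr\beta_F^m=\sum_{t^{p^m-1}=1}\Tr\big(\mathcal A(t^{p^{m-1}})\cdots\mathcal A(t)\mid\Omega\langle v\rangle\big).
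\end{equation}
The operator on the right has the form $\xi\mapsto h\cdot\xi\circ\phi$, where $h$ takes the value $\prod F(P_l)$ at the fixed point. It is block triangular in the monomials centred at that point, so its trace is $\pi_0^\kappa\prod_{j\ge1}(1-\pi_j/\pi_0)^{-1}$. The sum over $t$ is the coefficient of $T^m/m$ in $\log L(\kappa,T)$. Both assertions follow.
\end{proof}

The lemma applies to $F=J^\kappa$, with $\nu=1$ and
$$-\tfrac N{p-1}<\ord\lambda<\min(0,\ord\kappa)-\tfrac1{p-1}.$$
For $\kappa\in\Z_p$ we may also take $\lambda=1$. We write $\beta=\beta_{J^\kappa}$ and $\mathcal U\xi=J^\kappa\xi(\tau,g)$, so that $\beta=\Pi\psi\,\mathcal U$.

\subsection{The connection}
Put $\partial_i=\partial/\partial y_i$ for $i\ge1$, and $\partial_0=\kappa-\sum_{i\ge1}y_i\partial_i$. For a matrix $X$, let $[X]=\sum_{i,j}X_{ji}y_j\partial_i$. Note that $[G_d]$ raises degrees by $d$. Define
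$$\nabla=\theta+[G],\qquad\nabla'=p\theta+[G'].$$
For $\kappa=k\in\Z_{\ge0}$, these operators and $\mathcal U$ restrict to the usual $k$-th symmetric powers on the span of the $y^\ui$ with $|\ui|\le k$. There Theorem \ref{rel}(3) gives
\begin{equation}\label{hor}
\mathcal U\nabla=\big(\theta+[G'(\tau^p)]\big)\,\mathcal U.
\end{equation}
Each matrix entry in \eqref{hor} is a polynomial in $\kappa$, so the identity holds for all $\kappa$. Since $\psi(\theta+[G'(\tau^p)])=\nabla'\psi$ and $\Pi\nabla'=p\nabla\Pi$, we obtain
\begin{equation}\label{comm}
\beta\nabla=p\nabla\beta.
\end{equation}

\begin{lem}\label{entire}
If $\kappa\in\mathcal W\setminus\Z_{\ge0}$, then $L(\kappa,T)$ is entire.
\end{lem}

\begin{proof}
The operator $\nabla$ is bounded on $\mathcal S(\lambda,1)$. We show that it is injective. Let $\tau^r\xi_r(y)$ be the lowest term in $\tau$ of a nonzero element of its kernel. Then $(r+[G(0)])\xi_r=0$, where
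$$[G(0)]=\sum_{j=0}^{n-1}c_jy_{j+1}\partial_j,\qquad c_j\ne0.$$
This operator raises degrees by one. So $r=0$, and $[G(0)]$ kills each homogeneous component of $\xi_0$. Let $k$ be the largest $|\ui|$ occurring in a nonzero component. The terms with $|\ui|=k+1$ then give $c_0(\kappa-k)=0$, a contradiction.

By \eqref{comm}, $\nabla$ embeds each generalized eigenspace of $p\beta$ into that of $\beta$ for the same eigenvalue. For nonzero eigenvalues, the dimensions of these spaces are the multiplicities of the zeros of the Fredholm determinants \cite{Se}. So $C(pT)$ divides $C(T)$.
\end{proof}

\section{$p$-adic estimations}
\subsection{Weights with $\ord\kappa<0$}
The series $J^\kappa$ has large denominators. The next lemma removes them.

\begin{lem}\label{gauge}
Let $\kappa\in\mathcal W$ with $\ord\kappa<0$, and take $(\lambda,\nu)=(\kappa,\sqrt\kappa)$. There is $F\in\OO[[u,v]]$ such that $F\equiv E(u)\bmod\mathfrak m$ and $\prod_lF(P_l)=\pi_0^\kappa$ for every cycle.
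\end{lem}

\begin{proof}
First let $(\lambda,\nu)$ be either $(1,1)$ or $(\kappa,\sqrt\kappa)$. In both cases $\ord\omega>1$; in the second case this is exactly the condition $\kappa\in\mathcal W$. The ideal $I=u\,\OO[[u,v]]$ is complete for the supremum norm of the coefficients. For $c=\sum c_{r,\ui}u^rv^\ui\in I$, put
$$\mathbf E(c)=\prod E(c_{r,\ui}u^rv^\ui),\qquad c^{[j]}=\sum(c_{r,\ui}u^rv^\ui)^{p^j}.$$
Then $\mathbf E:I\to1+I$ is a bijection, and $\log\mathbf E(c)=\sum_{j\ge0}p^{-j}c^{[j]}$.

On series in $u^p$ and $v$, define a substitution $S$ by
$$S(u^p)=\omega u,\qquad S(v_i)=\varpi^i\nu g_i.$$
It preserves integrality by \eqref{nug}. Since $u(P_l)^p=\omega\,u(P_{l+1})$, equation \eqref{cyc} gives $\xi(P_l)=(S\xi)(P_{l+1})$. So $S$ does not change sums over a cycle. Setting
$$\mathbf L(c)=c+\sum_{j\ge1}p^{-j}Sc^{[j]},$$
we find that
\begin{equation}\label{log}
\sum_l\mathbf L(c)(P_l)=\log\prod_l\mathbf E(c)(P_l).
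\end{equation}
For $c,c'\in I$, the series $c^{[j]}-c'^{[j]}$ is divisible by $u^{p^j}$ and has norm at most $\|c-c'\|$. Hence
$$\|p^{-j}S(c^{[j]}-c'^{[j]})\|\le|\omega|^{p^{j-1}}|p|^{-j}\|c-c'\|\le|\omega/p|^j\|c-c'\|.$$
Thus $\mathbf L$ is well defined and differs from the identity by a contraction. It is therefore a bijection of $I$, and $\mathbf L(c)\equiv c\bmod\mathfrak m$.

Apply this with $(\lambda,\nu)=(1,1)$, and put $b=\mathbf L(\mathbf E^{-1}(J))\in\tau\OO[[\tau,y]]$. Then $\sum_lb(P_l)=\log\pi_0$, and the coefficient of $\tau$ in $b$ is $1$ modulo $\mathfrak m$.

Now take $(\lambda,\nu)=(\kappa,\sqrt\kappa)$. As $\kappa\tau^ry^\ui=\kappa^{1-r}\nu^{-|\ui|}u^rv^\ui$, we have $\kappa b\in I$ and $\kappa b\equiv u\bmod\mathfrak m$. Let $F=\mathbf E(\mathbf L^{-1}(\kappa b))$. Then $F\equiv E(u)$. By \eqref{log}, the numbers $\prod F(P_l)$ and $\pi_0^\kappa$ have the same logarithm. Both lie in $1+\kappa\gamma^N\OO$, where the logarithm is injective.
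\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $x\approx x'$ if $x/x'\in1+\mathfrak m$. Take $F$ from Lemma \ref{gauge}. By \eqref{nug}, the matrix of $\beta_F$ is $\diag(\omega^r\varpi^{w(\ui)})\,B$, where $B$ is integral and
\begin{equation}\label{red}
B_{(r,\ui),(r',\ui')}\equiv\delta_{\ui,\ui'}\,(p/\varpi)^{w(\ui)}E_{pr-r'}\bmod\mathfrak m.
\end{equation}

To evaluate the minors, consider $\psi_t\circ E(\gamma t)$. Its matrix in the basis $(\gamma t)^r$ is $\diag(\varpi^r)(E_{pr-r'})$. A nontrivial additive character has sum $-1$ over $\F_{p^m}^*$. So by Dwork's formula the Fredholm determinant $C_0$ of this operator satisfies $C_0(T)/C_0(pT)=1-T$, that is, $C_0=\prod_{r\ge0}(1-p^rT)$. The coefficient of $T^{k+1}$ gives
\begin{equation}\label{minor}
\det(E_{pr-r'})_{0\le r,r'\le k}\approx(p/\varpi)^{k(k+1)/2}.
\end{equation}

Put $\mu=\omega p/\varpi\approx(-1)^n\kappa^{p-1}p^N$. The coefficient of $(-T)^m$ in $C(T)$ is the sum of the principal minors of $\beta_F$ over the sets $\Sigma$ of $m$ indices. The minor on $\Sigma$ has valuation at least $\sum_\Sigma\ord(\mu^rp^{w(\ui)})$. A set that minimizes this sum is stable under decreasing $r$. By \eqref{red} and \eqref{minor}, its minor is $\approx\prod_\Sigma\mu^rp^{w(\ui)}$.

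Hence $C(T)$ differs from $\prod_{r,\ui}(1-\mu^rp^{w(\ui)}T)$ only by terms strictly above the Newton polygon of this product. The two series therefore have the same polygon and the same residual polynomial on each side. So the reciprocal zeros of $C(T)$ are the $\mu^rp^{w(\ui)}$, up to $1$-units. Those of $C(pT)$ correspond to the indices with $i_1\ge1$. By Lemmas \ref{trace} and \ref{entire}, $L(\kappa,T)$ is entire and its reciprocal zeros correspond to the indices with $i_1=0$.
\end{proof}

\subsection{Weights in the unit disc}
\begin{proof}[Proof of Theorem \ref{B}]
Write $L(\kappa,T)=\sum c_m(\kappa)T^m$. Each $c_m$ is a polynomial in finitely many of the $\pi_0(\bar t)^\kappa$. So it is a power series $\sum_lc_{m,l}\kappa^l$ over $\mathbb Q_p(\zeta_p)$ that converges on $\mathcal W$. For rational $\epsilon\in(0,\frac n{p-1})$, let $\HP_\epsilon$ be the polygon of Theorem \ref{A} for $\ord\kappa=-\epsilon$. That theorem bounds $c_m$ on the whole circle $\ord\kappa=-\epsilon$. By the maximum principle,
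\begin{equation}\label{max}
\min_l\,(\ord c_{m,l}-l\epsilon)\ge\HP_\epsilon(m),
\end{equation}
with equality at the vertices of $\HP_\epsilon$. Letting $\epsilon\to0$ gives $\ord c_{m,l}\ge\HP(m)$ for all $l$. So for $\kappa\in\OO$ we have $\NP_\kappa\ge\HP$, and $L(\kappa,T)$ is entire.

Let $m=m_d$. For small $\epsilon$, the polygon $\HP_\epsilon$ has a vertex over $m$, of height $\HP(m)-(p-1)\rho_d\epsilon$. The equality in \eqref{max} shows that the largest $l$ with $\ord c_{m,l}=\HP(m)$ is $(p-1)\rho_d$. Let $\mathrm{Ha}_d$ be the reduction of $p^{-\HP(m)}c_m$. Since $\HP$ has a vertex over $m$, we have $\NP_\kappa(m)=\HP(m)$ if and only if $\ord c_m(\kappa)=\HP(m)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}]
By Weierstrass preparation, for $\kappa\in\OO$,
$$\ord c_{m_d}(\kappa)=\HP(m_d)+\sum_{j=1}^{(p-1)\rho_d}\ord(\kappa-\kappa_j)$$
with fixed $\kappa_j\in\OO$. Replacing $\kappa_j$ by a nearest point of $\Z_p$ shows that $\int_{\Z_p}\ord(\kappa-\kappa_j)\,d\kappa\le\frac1{p-1}$. Thus $\int_{\Z_p}\NP_\kappa(m_d)\,d\kappa\le\HP(m_d)+\rho_d$.

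The $n$ terms of $Nr+2i_2+\cdots+ni_n$ have asymptotically equal sums over the simplex. Hence $N\rho_d\sim\HP(m_d)/n$. The bound for all $m$ follows, because $\NP_\kappa$ is nondecreasing and $\HP(m_{d+1})\sim\HP(m_d)$.
\end{proof}

\subsection{Weights in $\Z_p$}
Let $\kappa\in\Z_p$ and $\lambda=\nu=1$. With $x_+=\max(x,0)$, put
$$\Phi_\kappa(s)=\max_m\,(sm-\NP_\kappa(m)),\qquad\Phi(s)=\max_m\,(sm-\HP(m))=\sum_jh_j(s-j)_+.$$
Both $\Phi(s)$ and the number of monomials $\tau^ry^\ui$ of degree at most $s$ are asymptotic to $s^N/N!^2$. We first express $\Phi-\Phi_\kappa$ as a length, in the spirit of \cite{Mi}. We then bound this length using horizontal sections modulo powers of $p$.

Let $s>1$ be rational and not an integer, and assume that neither $s$ nor $s-1$ is a slope of $C$. Choose $T$ in a finite extension $K$ of $\mathbb Q_p$ with $\ord T=-s$. Then $\ord L(\kappa,T)=-\Phi_\kappa(s)$. Let $\Lambda=\OO_K\langle\tau,y\rangle$, and normalize lengths by $\len(\OO_K/p)=1$.

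Let $\Delta_T$ multiply the terms of degree $j$ by $(T\varpi^j)^{-1}$ if $j<s$, and by $1$ if $j>s$. Put $M_T=\Delta_T(1-T\beta)$. With subscripts denoting homogeneous components,
\begin{equation}\label{M}
(M_T\xi)_j=\begin{cases}(T\varpi^j)^{-1}\xi_j-(\psi\,\mathcal U\xi)_j,&j<s,\\ \xi_j-T\varpi^j(\psi\,\mathcal U\xi)_j,&j>s.\end{cases}
\end{equation}
So $M_T$ preserves $\Lambda$. Define $\Delta_{pT}$ and $M_{pT}$ in the same way, with $s-1$ in place of $s$, and put
$$\nabla''=\Delta_T\nabla\Delta_{pT}^{-1}.$$
The part of $\nabla$ that raises degrees by $d\ge1$ is divisible by $p^{d-1}$, so $\nabla''$ preserves $\Lambda$. By \eqref{comm}, $M_T\nabla=\nabla''M_{pT}$.

\begin{lem}\label{index}
The map $\nabla'':\Lambda/M_{pT}\Lambda\to\Lambda/M_T\Lambda$ is injective. Its cokernel has length $\Phi(s)-\Phi_\kappa(s)$.
\end{lem}

\begin{proof}
Both $M_T$ and $M_{pT}$ are bijective on $\Lambda\otimes K$. Suppose that $\nabla''x=M_Th$ with $x,h\in\Lambda$, and put $\xi=M_{pT}^{-1}x$. Then $\nabla\xi=h$. If $\xi\notin\Lambda$, rescaling and reducing gives a nonzero polynomial $\bar\xi$ over the residue field that is killed by $\nabla$ and by $M_{pT}$. By \eqref{M}, all terms of $\bar\xi$ have degree $<s-1$, and all terms of $\psi\,\mathcal U\bar\xi$ have degree $>s-1$.

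Write $\mathcal U\bar\xi=\sum_{c=0}^{p-1}\tau^c\xi^{(c)}(\tau^p,y)$. By \eqref{hor}, $(c+[G'])\xi^{(c)}=0$. Since $[G']$ raises degrees, $\xi^{(c)}=0$ for $c\ne0$. Hence $\mathcal U\bar\xi=(\psi\,\mathcal U\bar\xi)(\tau^p,y)$ has only terms of degree $>s-1$. But $\mathcal U$ preserves the lowest degree of a series, by \eqref{Jg}. This contradiction proves injectivity.

The block of $M_T$ in degrees $>s$ is congruent to the identity. Eliminating it leaves a finite matrix, and shows that
$$\len(\Lambda/M_T\Lambda)=\ord\det M_T=\ord C(T)+\sum_{r,\ui}(s-Nr-w(\ui))_+.$$
Subtracting the same formula for $pT$ gives $\ord L(\kappa,T)+\Phi(s)$.
\end{proof}

Fix $e\ge1$. Let $A_0$ be a local ring, flat over $\Z/p^e$, with maximal ideal $pA_0$. Let $\mathcal R$ be a polynomial or power series ring over $A_0$ in finitely many variables of positive degree. An endomorphism $\mathcal T$ of a free $\mathcal R$-module $\mathcal F$ of finite rank has elementary divisors $p^j$, $0\le j\le e$, over the localization $\mathcal R_{(p)}$. Let $\delta(\mathcal T)$ be the mean of their exponents. It is unchanged by extensions of scalars that are injective modulo $p$, and by finite free restrictions of scalars.

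Assign degrees to a basis of $\mathcal F$, and let $V(s)$ be the $A_0$-rank of the part $\mathcal F_{\le s}$ of degree at most $s$.

\begin{lem}\label{count}
In the polynomial case, $\ker\mathcal T\cap\mathcal F_{\le s}$ has length $(\delta(\mathcal T)+o(1))V(s)$ over $A_0$. In the power series case, the image of $\ker\mathcal T$ in $\mathcal F/\mathcal F_{>s}$ has length at least $(\delta(\mathcal T)-o(1))V(s)$.
\end{lem}

\begin{proof}
For $0\le j<e$, let $K_j\subset\mathcal F/p$ be the $j$-th graded piece of the filtration $\ker\mathcal T\cap p^j\mathcal F$. Let $k_j$ be its rank over the domain $\mathcal R/p$. Then $\sum k_j=\delta(\mathcal T)\operatorname{rank}\mathcal F$. Some coordinate projection $K_j\to(\mathcal R/p)^{k_j}$ is injective, which gives the upper bound.

The image of this projection contains $h$ times each basis vector, for some $h\ne0$. Lift these $k_j$ vectors to $\ker\mathcal T\cap p^j\mathcal F$, and multiply them by the monomials of degree at most $s-c$, where $c$ is a large constant. The products are independent modulo $p^{j+1}\mathcal F+\mathcal F_{>s}$, and in the polynomial case they lie in $\mathcal F_{\le s}$. This gives the lower bounds.
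\end{proof}

Now assume $p\nmid N$. Let $W=W(\bar\F_p)$ and $z^N=\tau$, so that $\theta=\frac zN\frac d{dz}$. Let $\mathcal E$, $\mathcal E_0$ and $\mathcal E_\infty$ be the $p$-adic completions of $W[z^{\pm1}]$, $W((z))$ and $W((z^{-1}))$.

Call $\eta\in\mathcal E$ \emph{trivial} if $\theta+\eta$ kills a unit of $\mathcal E_0/p^e$ for every $e$. One may use $\mathcal E_\infty$ instead. Indeed, both conditions say that the matrix of $\theta+\eta$ over $(W/p^e)[z^{\pm p^e}]_{(p)}$ has a zero elementary divisor. The trivial elements form a group containing $\Z_p$.

The next lemma is an integral form of the splitting at infinity used in \cite{Ro,FW}.

\begin{lem}\label{split}
Over $\mathcal E$, the connection $\theta+G$ is a direct sum of rank one connections $\theta+\eta_\zeta$, indexed by the $N$-th roots of unity $\zeta\in W$. If integers $i_\zeta$ satisfy $\sum i_\zeta\zeta\equiv0\bmod p$, then $\sum i_\zeta\eta_\zeta$ is trivial.
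\end{lem}

\begin{proof}
\textbf{Step 1.} Conjugation by $\diag(z^j)$ turns $\theta+G$ into
$$\theta-\diag(j/N)+\sum_{d\ge1}p^{-1}(\varpi z)^dG_d(1).$$
By Theorem \ref{rel}(5), $G_1(1)$ is a cyclic matrix with unit coefficients, so its eigenvalues are distinct modulo $p$. The ring $\mathcal B=W[[z^{-1},\varpi z]]\subset\mathcal E_\infty$ is complete for its maximal ideal $\mathfrak n=(z^{-1},\varpi z)$, and $z^{-1}\theta$ maps $\mathfrak n^j$ into $\mathfrak n^{j+1}$. After dividing the operator by $z$, we can therefore remove its off-diagonal part modulo successive powers of $\mathfrak n$. So an element of $GL_N(\mathcal B)$ conjugates it to $\bigoplus(\theta+\mu_\zeta)$, where
$$\mu_\zeta=\sum_{l\le0}b_{\zeta,l}z^l+\sum_{l\ge1}p^{-1}\varpi^lb_{\zeta,l}z^l,\qquad b_{\zeta,l}\in W.$$

The substitution $z\mapsto z^p/\varpi$ maps $\mathcal B$ into $\mathcal E_0$. It pulls the above connection back to the conjugate of $\theta+G'(\tau^p)$ by $\diag(z^{pj})$. By Theorem \ref{rel}(3), $\theta+G$ is therefore isomorphic over $\mathcal E_0$ to $\bigoplus(\theta+\mu_\zeta^*)$, where
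$$\mu_\zeta^*=\sum_{l\le0}p\varpi^{-l}b_{\zeta,l}z^{pl}+\sum_{l\ge1}b_{\zeta,l}z^{pl}.$$
The pulled-back conjugating matrix is a series in $z^p$. So modulo $p$ the $\mu_\zeta^*$ are the eigenvalues of $G'(\tau^p)$. By Theorem \ref{rel}(4), we can choose the labels so that
\begin{equation}\label{lab}
\sum_{l\ge1}b_{\zeta,l}X^l\equiv\ell(\zeta X)\bmod p.
\end{equation}

\textbf{Step 2.} Modulo $p$, the $p$-curvature $(\theta+G)^p-(\theta+G)$ is linear and horizontal. By Step 1, its eigenvalues are $\ell(\zeta z^p)^p-\ell(\zeta z^p)=\zeta z^p$. Their differences are units of $\mathcal E/p$, so the connection splits into free eigenlines over $\mathcal E/p$.

On the homomorphisms between two different lines, the $p$-curvature is invertible, and hence the connection is bijective. It follows that the splitting lifts to $\mathcal E$, and that it is the only horizontal splitting into lines over $\mathcal E_0$ and over $\mathcal E_\infty$. With suitable labels and a permutation $\zeta\mapsto\zeta'$, we get
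\begin{equation}\label{two}
\eta_\zeta=\mu_\zeta+\theta\log h_\zeta=\mu^*_{\zeta'}+\theta\log h_\zeta^*,\qquad h_\zeta\in\mathcal E_\infty^\times,\quad h^*_\zeta\in\mathcal E_0^\times.
\end{equation}

\textbf{Step 3.} A unit of $\mathcal E_0$ or $\mathcal E_\infty$ factors in that ring as $z^jh_+h_-$, with $h_\pm\in W[[z^{\pm1}]]^\times$. The positive, constant and negative parts of its logarithmic derivative are $\theta\log h_+$, $j/N$ and $\theta\log h_-$. Moreover, $\exp(pX)\in\Z_p[[X]]$. So any series $\sum_{l\ge1}c_lz^{\pm l}$ with $c_l\in plW$ is the logarithmic derivative of a unit of $W[[z^{\pm1}]]$.

The negative part of $\mu^*_{\zeta'}$ is such a series. By \eqref{two}, the negative part of $\eta_\zeta$ is therefore trivial. The constant terms in \eqref{two} give $b_{\zeta,0}\equiv pb_{\zeta',0}$ modulo $\Z_p$. Iterating around a cycle of the permutation shows that $b_{\zeta,0}\in\Z_p$, so the constant term of $\eta_\zeta$ is trivial.

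Finally, suppose that $\sum i_\zeta\zeta\equiv0$. Since $\ell$ is additive modulo $p$, \eqref{lab} gives $\sum_\zeta i_\zeta b_{\zeta,l}\equiv0$ for $l\ge1$. The coefficient of $z^l$ in $\sum i_\zeta\mu_\zeta$ then lies in $p^lW\subset plW$. Hence the positive part of $\sum i_\zeta\eta_\zeta$ is trivial as well.
\end{proof}

Modulo $p^e$, the operator $\nabla$ acts on polynomials in $\tau,y$, and $\nabla'$ acts on power series. Both commute with $\tau^{p^e}$ and the $y_j^{p^e}$. So $\delta(\nabla)$ and $\delta(\nabla')$ are defined.

\begin{lem}\label{dens}
We have $\delta(\nabla')-\delta(\nabla)\ge p^{-\mathfrak f}(1-p^{-e})$.
\end{lem}

\begin{proof}
Both numbers can be computed on $(\Z/p^e)((\tau))[y]$. For $k\equiv\kappa\bmod p^e$, let $\nabla_k$ and $\nabla'_k$ be the restrictions to the span of the $y^\ui$ with $|\ui|\le k$. Apply Lemma \ref{count} with $A_0=(\Z/p^e)((\tau^{p^e}))$ and the grading by $|\ui|$. It gives $\delta(\nabla_k)\to\delta(\nabla)$ and $\delta(\nabla'_k)\to\delta(\nabla')$ as $k\to\infty$.

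By \eqref{hor}, $\nabla_k$ is conjugate to $\theta+[G'(\tau^p)]$. Sorting the exponents of $\tau$ modulo $p$ identifies this operator with $\bigoplus_{c=0}^{p-1}(c+\nabla_k')$. The summands with $c\ne0$ are bijective. Hence $\delta(\nabla_k')=p\,\delta(\nabla_k)$.

Adjoining $z$ replaces $\nabla_k$ by $\bigoplus_{c=0}^{N-1}(\nabla_k+c/N)$. Each summand is conjugate to $\nabla_k$ by a power of $\tau$, so $\delta$ does not change. By Lemma \ref{split}, over $\mathcal E_0/p^e$ we obtain the direct sum of the operators $\theta+\sum i_\zeta\eta_\zeta$ with $i_\zeta\ge0$ and $\sum i_\zeta=k$. Those with $\sum i_\zeta\zeta\equiv0$ are conjugate to $\theta$, and $\delta(\theta)=p^{-1}+\cdots+p^{-e}$.

We have $\sum i_\zeta\zeta=k+\sum_{\zeta\ne1}i_\zeta(\zeta-1)$, and the $\zeta-1$ span $\F_{p^{\mathfrak f}}$ over $\F_p$. So the proportion of these summands tends to $p^{-\mathfrak f}$. Therefore
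$$\delta(\nabla')-\delta(\nabla)=(p-1)\delta(\nabla)\ge p^{-\mathfrak f}(1-p^{-e}).\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{C}]
Let $Z$ be the module of $x\in\Lambda/p^e$ that have degree $<s-1$ and satisfy $\nabla''x=0$. Take an element of $\ker\nabla'$ modulo $p^e$, and let $x$ be its part of degree $<s-1$. The entries of $\nabla''$ and $\nabla'$ between such degrees agree, so $\nabla''x$ vanishes in degrees $<s-1$. The entries of $\nabla''$ from these degrees to a degree $j>s$ have valuation at least $j-s$, so $\nabla''x$ also vanishes in degrees $>s+e$. Only $O(s^n)$ coefficients remain. By Lemma \ref{count},
$$\len Z\ge(\delta(\nabla')-o(1))\Phi(s).$$

Map $Z$ to $\Lambda/(M_T\Lambda+\nabla''\Lambda)$ by $x\mapsto p^{-e}\nabla''\tilde x$, where $\tilde x\in\Lambda$ is any lift. If $x$ is in the kernel, some lift satisfies $\nabla''\tilde x=p^eM_Th$ with $h\in\Lambda$. By Lemma \ref{index}, $\tilde x=M_{pT}\xi$ with $\xi\in\Lambda$, and then $\nabla\xi=p^eh$. By \eqref{M}, $\xi\bmod p^e$ has degree at most $s+e$. So Lemma \ref{count} bounds the length of the kernel by $(\delta(\nabla)+o(1))\Phi(s)$. Lemmas \ref{index} and \ref{dens} now give
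$$\Phi(s)-\Phi_\kappa(s)\ge\big(p^{-\mathfrak f}(1-p^{-e})-o(1)\big)\Phi(s).$$
The error term depends on $\kappa$ only modulo $p^e$, so it is uniform in $\kappa$. The restrictions on $s$ are removed by continuity. Since $e$ is arbitrary,
$$\NP_\kappa(m)\ge sm-\Phi_\kappa(s)\ge sm-(1-p^{-\mathfrak f}+o(1))\frac{s^{n+1}}{N!^2}.$$
Maximize over $s$, and compare with $\HP(m)\sim\max_{s>0}(sm-s^{n+1}/N!^2)$. This gives the factor $(1-p^{-\mathfrak f})^{-1/n}$.
\end{proof}

\section{The $k$-th symmetric power $L$-function}
The preceding lower bounds pass to finite symmetric powers with no restriction on the slopes.

\begin{thm}\label{fin}
For all $p$, $n$ and $k$, the quotient $L(k,T)/L(\Sym^k\Kl_n,T)$ is entire. Hence the Newton polygon of the numerator of the rational function $L(\Sym^k\Kl_n,T)$ lies on or above $\NP_k$, and so on or above $\HP$. If $p\nmid N$, it also satisfies the lower bound of Theorem \ref{C}, uniformly in $k$.
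\end{thm}

\begin{proof}
Take $\kappa=k$, and let $\mathcal S_k\subset\mathcal S(1,1)$ be the closed span of the $\tau^ry^\ui$ with $|\ui|\le k$. It is stable under $\beta$ and $\nabla$. Write $C=C_1C_2$, where $C_1$ and $C_2$ are the Fredholm determinants on $\mathcal S_k$ and on the quotient. On $\mathcal S_k$, the operator $\mathcal A(t)$ is $\Sym^kA$. So the formula \eqref{dw} for $\mathcal S_k$ gives $L(\Sym^k\Kl_n,T)=C_1(T)/C_1(pT)$.

Only monomials with $|\ui|>\kappa$ occur in the quotient. The proof of Lemma \ref{entire} therefore shows that $\nabla$ is injective there, and that $C_2(T)/C_2(pT)$ is entire. Thus the zeros of $L(\Sym^k\Kl_n,T)$ are among those of $L(k,T)$, with multiplicity.
\end{proof}

\begin{rmk}
Let $n=1$ and let $p$ be odd. By \cite{FW}, $L(\Sym^k\Kl_1,T)$ is an integral polynomial of degree $m\sim\frac{p-1}{2p}k$, whose reciprocal roots have complex absolute value at most $q^{(k+1)/2}$. Its leading coefficient and Theorem \ref{fin} give
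$$\NP_k(m)\le\frac{m(k+1)}2\sim\frac p{p-1}\HP(m).$$
So the lower constant in Theorem \ref{C} cannot be increased when $n=1$.

For $n\ge2$ the two constants in Theorem \ref{C} differ. For instance, when $n=p=2$ they are $2/\sqrt3=1.154\ldots$ and $7/6=1.166\ldots$. We conjecture that, for $p\nmid N$, the ratio $\NP_\kappa(m)/\HP(m)$ tends to $(1-p^{-\mathfrak f})^{-1/n}$ for almost all $\kappa\in\Z_p$.
\end{rmk}

\end{document}
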